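\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{remark}[theorem]{Remark}}
\newcommand{\Z}{{\mathbb Z}}\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}\newcommand{\PP}{{\mathbb P}}
\newcommand{\XX}{{\mathfrak X}}\newcommand{\eps}{{\varepsilon}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}
\title{Welschinger invariants\\ of real rational surfaces of degree $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove positivity and logarithmic asymptotics of purely real Welschinger
invariants beyond the class of del Pezzo surfaces. Let $X$ be a real rational
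surface with $K_X^2=0$ such that exactly one component of $\R X$ is not a sphere;
an example is the plane blown up at any real configuration of nine points. The
invariants attached to this component are non-negative. They are positive on all
nef and big classes, apart from an explicit list of classes on one surface, and
along every nef and big ray they are logarithmically equivalent to the genus zero
Gromov-Witten invariants. Non-negativity fails for a surface of degree $0$ with
spherical real part, and for the plane blown up at five pairs of conjugate points.

\medskip\noindent{\bf MSC2020}: Primary 14N10. Secondary 14P05, 14N35.

\medskip\noindent{\bf Keywords}: real rational curves, Welschinger invariants,
rational elliptic surfaces, floor diagrams.
\end{abstract}

\tableofcontents

\section{Introduction}

Welschinger invariants \cite{W1,W2} are signed counts of real rational curves
through given points of a real surface. They produce real curves only when they
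do not vanish. This leads to two questions about the purely real invariants,
for which all the points are real: are they positive, and do they grow as fast
as the numbers of complex curves?

Itenberg, Kharlamov and Shustin answered both questions for toric del Pezzo
surfaces \cite{IKS1} and then, with two cases set aside, for all real del Pezzo
surfaces of degree $\ge2$ \cite[Theorem 2.2]{IKS3}. They conjectured that the
asymptotic statement holds for the plane blown up at any number of generic real
points \cite[Conjecture 1]{IKS2}. Brugall\'e \cite{B1,B2} computed the invariants
of del Pezzo surfaces of degree $1$ and proved their non-negativity for several
real structures. Solomon's relations \cite{HS,C} determine the invariants of all
blow-ups of the plane, but they contain terms of both signs.

Here we treat surfaces of degree $K^2=0$, with no restriction on the nef and big
class (Theorem \ref{main}). These surfaces are not del Pezzo, and a very general
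one carries infinitely many $(-1)$-curves. In particular, we prove the conjecture
for nine points. Nine is the largest number $n$ such that the invariants of the
plane blown up at any real configuration of $n$ points are non-negative
(Proposition \ref{neg}). We do not prove the conjecture for ten or more real
points. Neither do we treat surfaces of degree $0$ with two non-spherical real
components.

We degenerate the surface into two del Pezzo quartics joined by a chain of ruled
surfaces. The limit curves consist of floors and of elevators which are reflected
back and forth between the two quartics. Multiple covers occur, but they need not
be counted: curves with an elevator of even weight cancel, and all other curves
have sign $+1$ (Theorem \ref{odd}). Positivity and growth then become
combinatorial questions.

Several ingredients have predecessors. Floor diagrams are due to Brugall\'e and
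Mikhalkin \cite{BM}. The closest construction to ours is Brugall\'e's splitting of
del Pezzo surfaces of degrees $2$ and $1$ along a conic \cite{B1}. Multiple covers
of supporting curves were studied by Shoval and Shustin \cite{SS} and, over the
reals, in \cite{IKS3}. The cancellation caused by even weights is familiar from
tropical geometry \cite{M}.

Section \ref{s2} contains the statements. The degeneration is studied in Section
\ref{s3}, and the signs in Section \ref{s4}. Section \ref{s5} introduces the
diagrams, and Section \ref{s6} completes the proofs.

\section{Positivity and asymptotics: statement of results}\label{s2}

\subsection{Purely real Welschinger invariants}

Let $X$ be a smooth real projective surface, rational over the complex numbers.
Let $F$ be a component of $\R X$, and $D$ a real divisor class with $-K_XD\ge1$.
For a generic real tame almost complex structure, consider the real rational
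curves of class $D$ whose real branch lies in $F$ and passes through $-K_XD-1$
given points. Count each of them with the sign $(-1)^s$, where $s$ is the number
of its solitary nodes in $F$. The sum $W(X,D,F)$ is a deformation invariant
\cite{W1,W2}; it is denoted by $W(X,D,F,[\R X\setminus F])$ in \cite{IKS3}.
We omit $F$ if $\R X$ is connected. The following properties will be used.

\begin{enumerate}
\item[(W1)] One may use any real complex structure and configuration for which
all the real stable maps in question are birational immersions of $\PP^1$, since
these are regular. Then $s$ is the intersection number mod $2$ of $F$ with an open
half of $\PP^1\setminus\R P^1$. The invariants are preserved by pull-back under
real blow-ups, and a point constraint may be replaced by a blown up point of
multiplicity one \cite{DH}.
\item[(W2)] If $X'$ is obtained from $X$ by crossing a nodal degeneration which
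creates a spherical component $S$, then, for any real class $D$ on $X'$,
$$W(X',D,F)=\sum_{m\in\Z}W(X,D+mS,F)$$
\cite[Theorem 1.1 and Remark 1.3]{B2}.
\item[(W3)] Replacing two real constraints by a conjugate pair decreases the
invariant of $D$ by $2W(\widetilde X,D-2E)$, where $\widetilde X$ is the blow-up
at a real point and $E$ is the exceptional curve \cite[Theorem 0.4]{W1}.
\end{enumerate}

\subsection{Real rational surfaces of degree $0$}\label{s22}

Let $K^2=0$. There are seven deformation classes with connected non-empty real
part \cite{DK}. Five of them are the planes $\PP^2_{a,b}$ blown up at $a$ real
points and $b$ conjugate pairs, $a+2b=9$; the real part of $\PP^2_{1,4}$ is a Klein
bottle. The other two are quadrics blown up at four conjugate pairs, with real
part a torus or a sphere.

A {\it $(-1)$-class} is a class $E$ with $E^2=KE=-1$. Such classes and $-K$ are
always effective. On a very general surface, $-K$ is nef, the $(-1)$-classes are
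irreducible curves, and together with $-K$ they generate the cone of curves
\cite{N}. So a nef class remains nef on a very general deformation of the surface.
By the Hodge index theorem, $-KD\ge1$ for $D$ nef and big.

\subsection{Main results}

\begin{theorem}\label{main}
Let $X$ be a real rational surface with $K_X^2=0$. Let $F\ne S^2$ be a component
of $\R X$, and assume that all the other components, if any, are spheres.
\begin{enumerate}
\item[{\rm(i)}] $W(X,D,F)\ge0$ for every real class $D$ with $-K_XD\ge1$.
\item[{\rm(ii)}] If $D$ is real, nef and big, then $W(X,D,F)>0$, except when
$\R X$ is a Klein bottle and
\begin{equation}\label{exc}
D=E-cK_X\ \text{ with $c\ge1$ odd,}\qquad\text{or}\qquad D=E+E'-K_X,
\end{equation}
where $E,E'$ are real $(-1)$-classes and $EE'=0$. In these cases the invariant
vanishes.
\item[{\rm(iii)}] For every real nef and big class $D$,
$$\log W(X,nD,F)=-K_XD\cdot n\log n+O(n),\qquad n\to+\infty.$$
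\end{enumerate}
\end{theorem}

\begin{corollary}
Let $X$ be the plane blown up at nine very general real points, and let $D$ be nef
and big. Then any generic collection of $-K_XD-1$ real points lies on a real
rational curve in $|D|$, and $\log W(X,nD)\sim\log GW_0(X,nD)$. Thus,
\cite[Conjecture 1]{IKS2} holds for nine points.
\end{corollary}

Neither the condition $F\ne S^2$ nor the restriction on the degree can be dropped.

\begin{proposition}\label{neg}
The surfaces of degree $0$ with $\R X=S^2$, and the surfaces $\PP^2_{a,b}$ with
$b\ge5$, carry, when very general, a real nef and big class $D$ with $W(X,D)=-4$.
\end{proposition}

\begin{remark}
By blowing up points of $F$, Theorem \ref{main} applies also in positive degree.
For the del Pezzo surface of degree $2$ with $\R X=S^2$, the only exception is
$D=-K_X$. This does not conflict with \cite[Theorem 2.3(iv)]{IKS3}. The classes
$m(L_1+L_2)-n\sum E_i$, $m^2-3n^2=1$, listed after that theorem are not nef for
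$m>7$, since they meet $2L_1+2L_2-2E_1-E_2-\dots-E_6$ in $4m-7n<0$.
\end{remark}

\section{Degeneration into two del Pezzo quartics}\label{s3}

\subsection{Surfaces under consideration}\label{s31}

Let $Y$ be a real double cover $z^2=P$ of $\PP^1\times\PP^1$, branched along a
smooth curve of bidegree $(2,2)$, and let $\beta,\mu:Y\to\PP^1$ be the two
projections. Let $B$ be a smooth real fiber of $\beta$ such that
$\mu:\R B\to\R P^1$ is an unramified double covering. We call $(Y,B)$ a {\it block}.
If $M$ is the class of a fiber of $\mu$, then $-K_Y=B+M$ and $BM=2$.

The eight components of the four singular fibers of $\mu$ are called {\it lines}.
The two fibers tangent to $B$ are called {\it supporting curves}; we choose $B$ so
that they are smooth. Every real fiber of $\mu$ meets $B$ at two real points. Hence
the components of a real fiber are real, the supporting curves are not real, and
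a fiber through a non-real point of $B$ has no real points.

We use four types of blocks. For $q=0,1,2$, perturb $P=|A|^2$, where $A$ is a
complex form of bidegree $(1,1)$, so that the branch curve has $q$ small ovals.
This gives type $\langle q\rangle$. Here $\chi(\R Y)=-2q$, the set
$\R Y\setminus\R B$ is connected, and $\mu$ has $2q$ real singular fibers. For $q=0$,
the real part is a torus. Type $\langle*\rangle$ is obtained by perturbing the union
of two real fibers of the first projection and two conjugate fibers of the second.
Then $\R Y$ is a Klein bottle, and there are no real lines.

Write the lines as $M/2\pm e_j$, $1\le j\le4$. The $e_j$ are orthogonal to $B$ and
$M$, and orthonormal for the negative of the intersection form. The class of a
section of $\mu$ has the form
$$C=\tfrac12B+\tfrac d2M+u,\qquad u=\textstyle\sum\pm\frac12e_j,\qquad
CB=d,\quad C^2=d-1.$$
For given $u$, this class is integral for one parity of $d$, and this parity
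changes with each sign of $u$. We then call $(d,u)$ {\it admissible}. If $d\ge0$,
the Riemann-Roch theorem and the inequality $(C-B)M<0$ show that each effective
divisor of degree $d$ on $B$ is cut out by exactly one curve of $|C|$. If the
divisor avoids the lines and contains no fiber of $\mu|_B$, this curve has no
components in fibers, and so is a section.

\subsection{The family}

Take two blocks $(Y_0,B_0)$, $(Y_1,B_1)$, a real identification $B_0=B_1=B$, and
real trivializations of $\beta_i$ near $B_i$. For $k\ge0$, form the chain
$$\XX_0=Y_0\cup N_1\cup\dots\cup N_k\cup Y_1,\qquad N_j=B\times\PP^1.$$
Near each double curve, replace $B\times\{tt'=0\}$ by $B\times\{tt'=\eps\}$. We get
a real projective family $\XX$ over a disc. Its fibers $\XX_\eps$, $\eps>0$, are
conic bundles with eight singular fibers, and their deformation class does not
depend on $k$. The real part is obtained by cutting $\R Y_0$ and $\R Y_1$ along
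$\R B$ and gluing them. Hence the pairs
$$(\langle2\rangle,\langle2\rangle),\ (\langle2\rangle,\langle1\rangle),\
(\langle1\rangle,\langle1\rangle),\ (\langle1\rangle,\langle0\rangle),\
(\langle*\rangle,\langle0\rangle),\ (\langle0\rangle,\langle0\rangle)$$
give, respectively, $\PP^2_{9,0},\dots,\PP^2_{1,4}$ and the surface whose real part
is a torus. Until Section \ref{s63}, $X$ is one of these six surfaces.

Denote the vectors $e_j$ of $Y_0$ by $e_1,\dots,e_4$, and those of $Y_1$ by
$e_5,\dots,e_8$. Choose their signs so that the conjugation acts by
$e_j\mapsto e_{\tau j}$. The involution $\tau$ has fixed points exactly in the first
four cases. The classes $B$, $K$, $e_j$ extend over $\XX$ and form a basis of
$\Pic(X)\otimes\Q$. We write $D=(d,h,v)$, where $d=DB$, $h=h(D)=-KD$, and $v\in\Q^8$
is the component of $D$ in the span of the $e_j$. Then
$$DD'=\tfrac12(dh'+d'h)-v\cdot v',\qquad -K=(2,0,0).$$

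Let $\Theta$ be the relative logarithmic tangent bundle of $\XX$. Near a double
curve it is generated by $\partial_y$ and $t\partial_t-t'\partial_{t'}$, where $y$ is
a coordinate on $B$. The components of the fibers of $\mu_0$, $\mu_1$ and $N_j\to B$
are called {\it vertical} curves. The bundle $\det\Theta$ restricts to $-K$ on
$\XX_\eps$, to $M$ on $Y_i$, and to twice a vertical fiber on $N_j$. We denote its
degree on a curve by $h$.

Lines and supporting curves are called {\it special}. A special curve meets the
double locus at one point, and any other vertical curve at two points. At each
such point it is continued by a unique vertical curve on the other side. A maximal
sequence of continuations is called a {\it track}. We assume that
\begin{equation}\label{gen}
\text{a track starting at a special curve is infinite.}
\end{equation}
This holds for a very general real identification $g:B_1\to B_0$. Indeed, its
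failure is a countable union of algebraic conditions, so it suffices to find one
complex $g$ satisfying (\ref{gen}). Choose discs $U_i\subset B_i$ which miss the
special curves and on which $\mu_i$ is injective, and let
$g(B_1\setminus U_1)\subset U_0$. A track that leaves $Y_i$ outside $U_i$ enters
$Y_{1-i}$ inside $U_{1-i}$ and leaves it outside $U_{1-i}$. So it never stops.

Finally, choose very general real points $z_j\in N_j$ and extend them to real
sections of $\XX$. They lie on distinct tracks, each infinite in both directions.

\subsection{Limit curves}

A limit $f_0$ of genus zero stable maps to $\XX_\eps$ satisfies the usual
{\it matching condition} \cite{L}: if a connected component of the preimage of a
double curve is mapped to a point, then the adjacent branches on the two sides
have the same total intersection number with this curve. A non-constant component
of $f_0$ with non-vertical image is called a {\it floor}. Floors are the components
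with $h>0$; the other ones have $h=0$.

\begin{lemma}\label{limit}
Let $f_0$ be a non-constant genus zero stable map to $\XX_0$ satisfying the
matching condition, with marked points mapped to distinct points $z_j$. Then $f_0$
has a floor, and it has at most $h(f_0)-1$ marked points. In case of equality:
\begin{enumerate}
\item[{\rm(1)}] Each floor is embedded, either as a section of $\mu_0$ or $\mu_1$,
or as the graph in $N_j$ of a rational function on $B$, marked at $z_j$.
\item[{\rm(2)}] The floors are joined into a tree by {\rm elevators}. An elevator of
weight $w$ is a chain of $w$-fold covers, totally ramified at both ends, of
consecutive curves of a track. It carries one marked point.
\item[{\rm(3)}] The remaining components form {\rm caps}. A cap is attached to one
floor at one point, and covers the part of a track between a special curve and
this point. For a cap of weight $w$, the degree is $w/2$ over a supporting curve
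and $w$ over every other curve.
\end{enumerate}
Each point of a floor on the double locus carries one elevator or cap, whose
weight is the order of contact.
\end{lemma}

{\bf Proof.} Start at a point of a non-constant vertical component lying over the
double locus. By the matching condition we can pass, through contracted components
if necessary, either to a floor or to a vertical component on the other side.
Continue in the same way along the track. Since the source is a tree, this walk
stops at a floor or over a special curve. By (\ref{gen}), a track does not have
special curves at both ends. So there is a floor.

Let $V$ be the number of floors. Call a {\it cluster} either a connected component
of the union of the other components, or a node between two floors. Let $\nu$ be
the number of floors attached to a cluster. Then $\sum(\nu-1)=V-1$. A cluster with
a marked point lies over the track of some $z_j$, and has no other marked point.
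It has $\nu\ge2$: use the walks in the two directions, or stability if the cluster
is contracted. A floor has at most one marked point, and if it has one, it lies in
some $N_j$ and has $h\ge2$. So the number of marked points is at most
$$V-1+\sum_{\text{floors}}(h-1)=h(f_0)-1.$$

In case of equality, each floor is unmarked with $h=1$ or marked with $h=2$, which
gives (1). Each cluster is marked with $\nu=2$ or unmarked with $\nu=1$. A marked
cluster is not contracted, since otherwise the adjacent floors would lie in $N_j$
and be unmarked. Any two opposite walks in it join the same two points of a tree.
With stability and the matching condition, this gives (2). An unmarked cluster is
not contracted, by stability. The walks show that each of its non-constant
components lies over the part of a track between a special curve and the
attaching point. The matching condition gives (3). \proofend

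From now on $k=h(D)-1$, and we consider stable maps of class $D$ through the $k$
sections. A floor is determined by its class, its contacts with the double locus,
and its marked point. So the limits have only finitely many image cycles. Distinct
floors have distinct images, because their elevators end at distinct points.
In particular, the nearby maps are not multiple covers.

\begin{lemma}\label{local}
Let $Q$ be an elevator or a cap of weight $w$ of a limit $f_0$. Let $f$ be a map to
$\XX_\eps$, $\eps\ne0$, sufficiently close to $f_0$. Let $\Sigma$ be the part of its
source near $Q$, bounded by small circles on the adjacent floors. Then:
\begin{enumerate}
\item[{\rm(1)}] $\Sigma$ is an annulus or a disc.
\item[{\rm(2)}] If $Q$ ends on a line, then $w=1$ and $f$ embeds $\Sigma$. The sum of
the $\delta$-invariants of $f(\Sigma)$ is $w-1$ for an elevator, and $w/2$ for a cap
ending on a supporting curve.
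\item[{\rm(3)}] $f|_\Sigma$ is an immersion.
\end{enumerate}
The same holds in any analytic family of deformations of the germ of $f_0$ along $Q$.
\end{lemma}

{\bf Proof.} (1) At a node of an elevator, the source has an equation
$\sigma\sigma'=\rho$, and $t=\sigma^w$, $t'=\sigma'^w$ up to units. So $\rho\ne0$.
A node of $\Sigma$ near a cap would cut off a compact curve, non-constant by
stability, whose limit has no floor. This contradicts Lemma \ref{limit}.

(2) Let $\omega$ be the relative dualizing sheaf of the source, and put
${\cal L}=\omega\otimes f^*\det\Theta$. Its degree on $Q$ is $\nu-2$. An adjacent floor
is given by $t=y^w\cdot$(unit). On it, the section $t\partial_t\wedge df_0$ of $\cal L$
has a simple zero at the attaching point. Frame $\partial\Sigma$ by $t\partial_t$. Then
the relative Chern number of ${\cal L}$ on $\Sigma$ is $2\nu-2$. The framed
self-intersection of $f(\Sigma)$ is the sum of contributions of the components of
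$\XX_0$. These are $w$ for each floor, $-w^2$ for a $w$-fold line, and $0$ for a
multiple of a fiber. By adjunction, the difference between the self-intersection
and the Chern number is twice the sum of the $\delta$-invariants. It equals $2w-2$,
$w$, or $w-w^2$, according to the type of $Q$. In the last case its non-negativity
forces $w=1$.

(3) Along an elevator, or a cap of weight one, the logarithmic differential of $f_0$
does not vanish. This is an open condition. So let $Q$ end on a supporting curve $L$.

Near $L$, the block is $\PP^1_y\times\{|m|<r\}$, with $\mu=m$ and $B=\{m=y^2\}$. The field
$\xi=y\partial_y+2m\partial_m$ is a section of $\Theta$ and multiplies the equation of
$B$ by $2$. As a section of $\Theta|_L$ it has one zero, at $y=\infty$. Hence
$\Theta|_L={\cal O}(1)\oplus{\cal O}(-1)$. Near each subsequent curve of the track,
$\Theta$ is trivial, and its sections extend from the preceding double curve. Thus a
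suitable neighborhood $V_0\subset\XX_0$ of $f_0(Q)$ has $H^1(V_0,\Theta)=0$. Moreover,
$\xi$ extends to $V_0$, and in the component containing the floor it has the form
$y\partial_y+c(y)t\partial_t$ with $c(0)=-2$. On the floor, therefore,
\begin{equation}\label{wedge}
\xi\wedge df_0(y\partial_y)=\big((w+2)y+O(y^2)\big)\,\partial_y\wedge t\partial_t.
\end{equation}

If (3) fails, the curve selection lemma gives a family $\Phi$ of maps over a disc
with coordinate $s$, which deforms $f_0$ and whose other members lie over $\eps\ne0$
and are not immersive on $\Sigma$. The curve $Q$ is exceptional in the source surface.
For a strongly pseudoconvex neighborhood $\cal U$ of $Q$, the space
$H^1({\cal U},\Phi^*\Theta)$ is annihilated by some power $s^n$. Since
$H^1(V_0,\Theta)=0$, the field $\xi$ extends to every infinitesimal neighborhood of $V_0$
in $\XX$. So $f_0^*\xi$ extends modulo $s^{n+1}$. The obstruction to extending it to
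$\cal U$ is then divisible by $s^n$, and vanishes.

For an extension $\widetilde\xi$, the product $\widetilde\xi\wedge d\Phi$ is a holomorphic
section of $\cal L$. By (\ref{wedge}), its number of zeros on $\Sigma$ is
$\deg{\cal L}|_Q+1=0$. So $d\Phi$ does not vanish on $\Sigma$, a contradiction.
\proofend

Thus, for small $\eps>0$, all our stable maps to $\XX_\eps$ are birational immersions
of $\PP^1$, and (W1) applies.

\section{Welschinger signs}\label{s4}

Let $f$ be a real map close to a real limit $f_0$. Each elevator is real, because its
marked point is real. Its two ends have distinct real images, so they are not
interchanged. Hence all the floors are real. Choose a half $C_+$ of the source of $f$.

Consider an elevator of weight $w$ and its annulus $\Sigma$. Near the image of the
elevator, $\XX_\eps$ is equivariantly diffeomorphic to $A\times\{|y|<r\}$. Here the
annulus $A$ is the smoothed piece of the track, and $\R A$ consists of two arcs. We
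choose the product structure to be the holomorphic one, with $A=\{tt'=\eps\}$, near
the double curves. Then $\Sigma\to A$ is an unramified $w$-fold covering, and $y$ is a
real local coordinate on each of the two floors. So $\operatorname{Im}y$ has a constant
sign inside each of the two arcs of $C_+\cap\partial\Sigma$. We call the elevator
{\it twisted} if these signs differ.

\begin{lemma}\label{sign}
The Welschinger sign of $f$ is the product of $(-1)^{w-1}$ over the twisted elevators.
\end{lemma}

{\bf Proof.} We count the interior points of $C_+$ mapped to $\R\XX_\eps$. A real
embedded piece of the curve has none. This disposes of the floors and of the caps
ending on real lines. The other caps lie on tracks without real points. For an
elevator, the preimage of $\R A$ inside $C_+\cap\Sigma$ consists of $w-1$ arcs, each
joining the two arcs of $C_+\cap\partial\Sigma$. The number of zeros of
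$\operatorname{Im}y$ on each of them is odd exactly when the elevator is twisted.
\proofend

\begin{lemma}\label{cancel}
Let $Z$ be the image cycle of a real limit having an elevator of even weight $w$.
For small $\eps>0$, the signs of the real curves in $\XX_\eps$ close to $Z$ add up to zero.
\end{lemma}

{\bf Proof.} We give one node of this elevator its own smoothing parameter. Let $q$
be the image of the node. Near $q$, the support of $Z$ has just two branches, one on
each side. Cover $Z$ by a polydisc $P$ around $q$, with coordinates $y,t,t'$, and a thin
open set $U\not\ni q$. Arrange that $U\cap P$ is the disjoint union of a set where
$t\ne0$ and a set where $t'\ne0$. Let $\Delta$ be a small disc. On $U\times\Delta$,
denote the coordinate of $\Delta$ by $\eta$. On $P\times\Delta$, denote it by $\eps$, and
put $\eta=tt'$. Glue the two sets by means of the coordinates $(y,t,\eps,\eta)$ and
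$(y,t',\eps,\eta)$ on the two parts of the overlap. We obtain a real family over a
bidisc, whose restriction to $\eta=\eps$ is a neighborhood of $Z$ in $\XX$.

Consider the closure of the space of pointed stable maps to the fibers with
$\eps\eta\ne0$. Its points over the origin satisfy Lemma \ref{limit}. Those with image
cycle $Z$ form a compact open subset of the fiber over the origin. So this subset has
a conjugation invariant neighborhood $\cal S$ which is proper over a smaller bidisc.
Fix a small $\eps>0$. By Lemma \ref{local}, the points of $\cal S$ over $0<\eta\le\eps$ are
immersions of $\PP^1$ with normal bundle ${\cal O}(k-1)$. They are regular, so $\cal S$
is a finite covering over this interval. The sign given by Lemma \ref{sign} is
constant on its real sheets. It suffices, therefore, to treat $0<\eta\ll\eps$.

Let $f_1\in{\cal S}$ be a real point over $\eta=0$. It consists of two immersed components,
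with degrees $h',h''$, meeting at a point where both have contact of order $w$ with the
double curve. Its logarithmic normal bundle has degrees $h'-1$ and $h''-1$. The numbers
of marked points on the components are $h'$ and $h''-1$, if the marked point of our
elevator is on the first one. After twisting down by the marked points, the degrees
are $-1$ and $0$. Hence $H^0=H^1=0$.

Near the node, pass to real coordinates $\sigma,\sigma'$ with $t=\pm\sigma^w$,
$t'=\pm\sigma'^w$. In the chart $(y,\sigma,\sigma')$, the two branches are transversal to
the double curve. The vanishing of cohomology gives exactly one deformation of $f_1$
for each small value of $\rho=\sigma\sigma'$, and it lies over $\eta=\pm\rho^w$
({\it cf.} \cite{L}). As $w$ is even, the real deformations over a given $\eta$ come in
pairs $\pm\rho$. Changing the sign of $\rho$ glues a given half of the first component to
the opposite half of the second. This changes the twisting of our elevator and of no
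other. By Lemma \ref{sign}, the two signs are opposite. \proofend

The two lemmas give the following statement.

\begin{theorem}\label{odd}
For small $\eps>0$, the invariant $W(X,D)$ is the number of real curves in $\XX_\eps$, of
class $D$ and passing through the $k$ marked points, whose limits have only elevators
of odd weight. In particular, $W(X,D)\ge0$. \proofend
\end{theorem}

\section{Diagrams}\label{s5}

\subsection{Diagrams and curves}

We encode the limits all of whose weights are $1$. The chain $\XX_0$ is represented by
$[0,1]$, with $Y_i$ at the end $i$. A {\it path} is a billiard trajectory of positive
length in $[0,1]$. For $1\le j\le8$, put $\pi_j(s)=\operatorname{dist}(s+i,2\Z)$, where
$e_j$ belongs to $Y_i$.

A {\it floor} has a position $x\in[0,1]$. It is {\it inner} if $0<x<1$, and an {\it end
floor} otherwise. Its {\it $j$-levels} are the points of $\pi_j^{-1}(x)$. Each level is
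occupied or empty, as in a Maya diagram: all sufficiently low levels are occupied, and
all sufficiently high ones are empty. These data are the {\it $j$-state} of the floor.
An occupied level $s>0$ represents a {\it tail}, namely the path $\pi_j|_{[0,s]}$ with label
$e_j$. An empty level $s<0$ represents the tail $\pi_j|_{[s,0]}$ with label $-e_j$. For an
end floor, $0$ is a level for four indices $j$; we put $u=\sum\pm e_j/2$, with the plus sign
when this level is occupied. For an inner floor, $u=0$.

A {\it diagram} is a tree whose vertices are floors and whose edges, called
{\it elevators}, are paths joining their positions, subject to two conditions.
\begin{itemize}
\item At an inner floor, as many tails and elevators arrive from the left as from the
right. The difference of these numbers, called the {\it defect}, is the derivative of the
total length of these paths with respect to $x$.
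\item At an end floor with $d$ incident paths, $(d,u)$ is admissible. This parity
condition is reversed by changing one level or by adding one elevator.
\end{itemize}
The class of a diagram is $(d,h,v)$, where $d$ is the total length of the paths, $h$ counts
end floors once and inner floors twice, and $v$ is the sum of all labels and all vectors
$u$. Unless stated otherwise, diagrams are {\it real}: the $j$-state and the $\tau j$-state
of each floor coincide. Moving a diagram by an increasing homeomorphism of $[0,1]$
preserves its class.

A {\it marking} is a choice of a point on each elevator such that these points and the
inner floors have $k=h-1$ distinct positions in $(0,1)$. We number them in increasing order,
and consider marked diagrams up to isomorphism and increasing homeomorphism.

\begin{lemma}\label{corr}
{\rm(1)} $W(X,D)$ is at least the number of marked diagrams of class $D$.

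{\rm(2)} If $W(X,D)\ne0$ and $D$ has arithmetic genus at most $1$, then $D$ has a diagram.

{\rm(3)} Every $(-1)$-class $E$ is the class of a single end floor, real if $E$ is real,
in which the occupied $j$-levels precede the empty ones for each $j$. If $EE'=0$ and the two
floors are at the same end, then they differ in exactly two levels.
\end{lemma}

{\bf Proof.} (1) Realize a tail labeled $\pm e_j$ on the track of the line $M/2\pm e_j$, and
the elevator with number $j$ on the track of $z_j$. The tracks involved are distinct and
do not return to a point. So the contacts prescribed for an inner floor are distinct points
of $B$. They are the zeros and poles of a unique function whose graph passes through the
marked point. The contacts prescribed for an end floor avoid the lines, and no two of them
lie on one fiber of $\mu_i$. They determine a section (Section \ref{s31}). We obtain a real
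stable map, transversal to the double curves, from which the marked diagram can be recovered.

Its normal bundle, twisted down by the marked points, has total degree $-1$. A section
vanishes on each tail, because a line has normal bundle ${\cal O}(-1)$ and a fiber has trivial
normal bundle. It vanishes on each elevator, because of the marked point. On a floor it then
has more zeros than the degree allows. So $H^0=H^1=0$, and the map deforms to a unique, hence
real, curve in $\XX_\eps$. Apply Theorem \ref{odd}.

(2) By Theorem \ref{odd}, there is a real limit with elevators of odd weights. By Lemma
\ref{local}(2), an elevator of weight $\ge3$, or a conjugate pair of caps on supporting curves,
would force genus $\ge2$. So all the weights are $1$.

(3) The class $E$ has Gromov-Witten invariant $1$, so it has a limit, which has a single floor.
As in (2), all the weights are $1$. The length of a single end floor with given $v$ is at least
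$|v|^2-1$, with equality only if the levels are ordered as stated; and $E^2=-1$ means
$d=|v|^2-1$. Finally, $EE'=\frac12|v-v'|^2-1$, and $v-v'\in\Z^8$ for floors at the same end.
\proofend

\subsection{Operations on diagrams}

Let $\Gamma,\Gamma'$ be diagrams of classes $D,D'$.

\smallskip\noindent{\bf Insertion.} If an elevator of $\Gamma$ passes through the position of a
floor of $\Gamma'$, cut it there and attach both parts to this floor. The result has class $D+D'$.
After moving $\Gamma'$, this is possible whenever $\Gamma$ has an elevator and $\Gamma'$ has an
inner floor.

\smallskip\noindent{\bf Lengthening.} Increasing the length of an elevator by $2$ gives class $D-K$,
and the new elevator passes through every position. Raising by $2$ the highest occupied $j$-level
of a floor, and the corresponding $\tau j$-level, gives class $D-K$ if $\tau j=j$, and $D-2K$ otherwise.

\smallskip\noindent{\bf Merging.} Take floors of $\Gamma$ and $\Gamma'$ at the same end, say $0$. Let $n$
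be the number of elevators incident to them plus the number of levels in which they differ. By
admissibility, $n$ is even. Replace the two floors by one inner floor at a small $x>0$. Each level
$s$ splits into $s\pm x$; occupy as many of these two levels as there were floors occupying $s$.
Each incident elevator is shortened by $x$, or prolonged by $x$ after a reflection. This involves $n$
binary choices, and the defect is
\begin{equation}\label{defect}
4+(\pm1)+\dots+(\pm1)\qquad(n\text{ signs}),
\end{equation}
where the term $4$ comes from the four levels $s=0$. If $n\ge4$, we can make it zero and get class $D+D'$.
If one of the choices concerns an elevator, they can be made $\tau$-invariantly, because a finite set
with an involution having a fixed point has invariant subsets of every size. For $n=4$ all the signs
are negative, so the result is real even if the two floors are interchanged by $\tau$.

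\smallskip\noindent{\bf Transfer.} Let $\tau j=j$. Let $s$ be the highest occupied $j$-level of a floor of
$\Gamma$, and $s'$ the lowest empty $j$-level of a floor of $\Gamma'$. If $s+2>s'$, empty $s$, occupy $s'$,
and join the floors by the elevator $\pi_j|_{[s',s+2]}$. At each floor, the new elevator compensates for
the changed level. The result has class $D+D'-K$. In any $j$-state, the lowest empty level exceeds the
highest occupied one by at most $2$, and by less than $2$ for an inner floor. Hence a transfer is
possible in one of the two directions, unless both floors are at the same end and have the same $j$-state.

\smallskip\noindent{\bf Splitting.} Suppose that $\tau$ has no fixed points, so that $Y_1$ has type
$\langle0\rangle$. Real classes on $Y_1$ have even square, as $\R Y_1$ is orientable. So a real floor at the
end $1$ is admissible exactly when it has an odd number of incident paths. Its tails come in pairs. In
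particular, real $(-1)$-classes lie at the end $0$. Now take a single real inner floor, with any defect,
and let $x\to1$. Its levels coalesce in pairs. Distribute the occupied ones $\tau$-invariantly between two
floors at the end $1$, and join these by an elevator of length $2$. We get a diagram whose elevator passes
through the end $0$. If the defect was zero, its class is $D-K$.

\medskip
We call a class {\it good} if it has a diagram with an elevator. Any diagram with $h\ge3$ has an elevator.

\begin{lemma}\label{sum}
Let $D$ be good, and let $D'$ have a diagram and satisfy $h(D')\ge2$. Then $D+D'$ is good, except possibly
when $D=D'$ and $h(D)=2$.
\end{lemma}

{\bf Proof.} Suppose that neither insertion nor merging is possible. Then $\Gamma'$ has no inner floor, so
it has an elevator, and so $\Gamma$ has no inner floor either. Every elevator now visits both ends. If one
diagram has no floor at some end, its elevators pass through this end, so the other diagram has no floor
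there. Thus the two diagrams occupy the same ends, and no elevator passes through an occupied end. Since
$n=2$ for each pair of floors at a common end, all floors are leaves, and floors at a common end have the
same states. So each diagram has two floors, the two elevators have the same length, and $D=D'$. \proofend

\begin{lemma}\label{anti}
Let $A=-K+\sum_{i=1}^rE_i$, where $0\le r\le2$ and $\{E_i\}$ is a conjugation invariant set of orthogonal
$(-1)$-classes. If $D$ is good, so is $D+A$. If $E_1,E_2$ are conjugate, then $A$ is good. If $r=1$,
then $2A$ has a diagram.
\end{lemma}

{\bf Proof.} Lengthen an elevator and insert the floors $E_i$. If two of them are at the same end, insert
the first one and merge it with the second; here $n=2+2$.

Conjugate floors $E_1,E_2$ differ in one $j$-level and one $\tau j$-level. Exchanging their $j$-states makes
both of them real and changes one level in each. Joining them by an elevator of length $2$ gives a diagram of $A$.

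Let $r=1$. Merging two copies of $E_1$ gives an inner floor with defect $4$. For two indices forming a
$\tau$-invariant set, raise the highest occupied level $s+x$ to the next level $s+2-x$. The defect becomes
zero, and the total length becomes $2d(E_1)+4x+2(2-2x)=d(2A)$. \proofend

\section{Proof of positivity and asymptotics statements}\label{s6}

\subsection{Positivity for connected real part}

Statement (i) of Theorem \ref{main} is contained in Theorem \ref{odd}. Let $D$ be real, nef and big.
By Section \ref{s22}, we may regard it as a class on a very general surface.

Subtract $-K$ from $D$ as long as the result is nef. If the remainder is big and orthogonal to some
$(-1)$-curves, contract all these curves. They are disjoint by the Hodge index theorem, and we get a real del
Pezzo surface with connected real part. Repeat the procedure on this surface. It stops in one of two ways.
Either the remainder is not big, and then it is a multiple of the class $R$ of a real pencil of conics. Or,
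by the cone theorem, the surface is $\PP^2$, $\PP^1\times\PP^1$ or the plane blown up at a point, and the remainder
has degree at most $2$ on a line of $\PP^2$ or degree $1$ on a ruling. Thus
\begin{equation}\label{dec}
D=D_0+\sum_{r\ge0}c_rA_r,\qquad c_r\ge0.
\end{equation}
Here $A_r$ is the pull-back of the anticanonical class of a real surface $X_r$ of degree $r$, so that
$h(A_r)=r$ and $A_0=-K$. The class $D_0$ is either $mR$, $m\ge0$, or the class of a smooth rational curve with
$h\ge3$.

The classes of smooth rational curves have $W=1$. Counting singular fibers of an anticanonical pencil by
Euler characteristic gives
\begin{equation}\label{pencil}
W(X,A_r)=r-\chi(\R X_r),\qquad r\ge2.
\end{equation}
This is positive unless $r=2$ and $\R X_2=S^2$, that is, unless $\R X$ is a Klein bottle and $A_2=E+E'-K$ with
$E,E'$ real. We call such a class $A_2$ {\it spherical}. By Lemma \ref{corr}(2), the class $R$, a big class $D_0$,
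and each non-spherical $A_r$ with $r\ge2$ have diagrams.

\begin{lemma}\label{start}
Let $G$ be one of the classes $R$, $A_2$, $2A_1$ occurring in {\rm(\ref{dec})}. Then $G-cK$ has a diagram for all
$c\ge1$. The classes $G+A_1$, $G+A_2$ and $2R-K$, when defined, are good.
\end{lemma}

{\bf Proof.} For $2R-K$ take $G=R$. If $G$ is good, use Lemmas \ref{sum} and \ref{anti}. Otherwise, $G$ is spherical
or is the class of a single inner floor. If $A_2$ is good, then $G+A_2$ is good by Lemma \ref{sum}. So, in
dealing with $G+A_2$, we may assume that $A_2=E+E'-K$ is not good. Then $E$ and $E'$ are real, by Lemma \ref{anti}.

Suppose that $\tau j=j$ for some $j$. Then $G$ is not spherical. Lengthening gives $G-cK$, and transfer gives
$2R-K$ and $G+A_1$. Since $A_2$ is not good, no transfer between $E$ and $E'$ is possible. So they are at the same end
and have the same $j$-state. Apply transfer to $G$ and $E$, and then merge the modified floor $E$ with $E'$. Here
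$n=1+3$, and we get $G+A_2$.

Suppose that $\tau$ has no fixed points. Splitting gives a diagram of $G-K$ whose elevator passes through the end $0$.
For spherical $G=E+E'-K$, we split the floor obtained by merging $E$ and $E'$ with both signs in (\ref{defect})
negative. Its defect is $2$, so its length tends to $d(E)+d(E')+2=d(G)$ as $x\to1$. Now lengthening gives $G-cK$, and
Lemma \ref{sum} gives $2R-K$. Real $(-1)$-classes lie at the end $0$, so one or two of them can be added as in Lemma
\ref{anti}, without lengthening. This gives $G+A_1$ and $G+A_2$. \proofend

We now prove statement (ii). By Lemma \ref{corr}(1), a class having a diagram has a positive invariant.

\smallskip\noindent{\bf The case $h(D)\ge3$.} We claim that $D$ is good. The sum (\ref{dec}), with $mR$ written as $m$
summands, contains either a summand with $h\ge3$ or one of the partial sums $G+A_1$, $G+A_2$, $2R-K$. Here we use that
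$D$ is big, so that $D\ne mR$. This partial sum is good and has $h\ge3$. Add the other summands one at a time, using
Lemma \ref{anti} for $A_0,A_1,A_2$ and Lemma \ref{sum} for the rest.

\smallskip\noindent{\bf The case $h(D)=2$.} Here $D=G-cK$, $c\ge0$. It has a diagram unless $c=0$ and $G$ is spherical.
In that case $W(X,D)=0$ by (\ref{pencil}).

\smallskip\noindent{\bf The case $h(D)=1$.} Here $D=E-cK$ with $E$ real and $c\ge1$, and $\R X$ is not a torus. Lengthening
gives a diagram unless $\R X$ is a Klein bottle and $c$ is odd. On the Klein bottle, a real limit of class $D$ has one floor,
and its caps come in conjugate pairs. A pair of caps on supporting curves has even weight, so it contributes a multiple
of $4$ to $d$ and nothing to $v$. The caps on lines define $j$-states with the same $v$ as $E$. The length of each
$j$-state exceeds that of $E$ by an even number, which is the same for $j$ and $\tau j$. So $2c=d(D)-d(E)$ is divisible
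by $4$. For odd $c$ there is no real limit, and $W(X,D)=0$.

\subsection{Asymptotics for connected real part}

We have $|W|\le GW_0$ and $\log GW_0(X,nD)\le h(D)\,n\log n+O(n)$; see \cite[Lemma 5]{IKS1} and
\cite[Theorem 1 and Remark 2]{IKS2}. It remains to prove the lower bound. The classes $rD$, $r\ge3$, are good.

The class $6D$ has a diagram with an inner floor. Indeed, take two copies of a diagram of $3D$. If it has an inner floor,
use insertion. If not, it has at least three floors. One of them has at least two elevators, and the two copies of this
floor can be merged.

Take four copies of this diagram of $6D$, the first two in the same position. Insert an inner floor of the third copy into
two corresponding elevators of the first two. The result contains two elevators following the same path. Insert an inner
floor $\varphi$ of the fourth copy into one of them. We get a diagram $\Gamma$ of class $24D$ with an elevator $e$ passing
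through the position of $\varphi$.

Write $n=24m+r$ with $3\le r\le26$. Take $m$ copies of $\Gamma$, and insert the floor $\varphi$ of each copy into the elevator
$e$ of the preceding one. Insert the floor $\varphi$ of the first copy into an elevator of a fixed diagram of $rD$. The result
has class $nD$. Its valences are bounded, and its floors and elevators take only finitely many positions and paths, independently
of $n$.

Mark a point on each elevator, in the same way for equal paths. The $k=h(nD)-1$ inner floors and marked points then occupy at most
$c$ positions, with $c$ independent of $n$. All of them can be moved slightly and independently. So those at the same position can
be put in any order. If $k_1,\dots,k_c$ are the sizes of these groups, we get $\prod k_i!\ge k!/c^k$ numberings. Two numberings define
the same marked diagram only if they differ by an automorphism of the tree. A tree of bounded valence with at most $k+1$ vertices has
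$e^{O(k)}$ automorphisms. By Lemma \ref{corr}(1),
$$\log W(X,nD)\ge\log k!-O(k)=h(D)\,n\log n+O(n).$$

\subsection{Surfaces with spherical components}\label{s63}

Let $X'$ satisfy the hypotheses of Theorem \ref{main} and have a spherical component. By \cite{DK}, it is deformation equivalent to a
del Pezzo surface of degree $1$ blown up at a point of $F$. A spherical component $S$ can be contracted in a real nodal degeneration
(see \cite[Section 17.3]{DIK} and \cite{B2}). On the other side of the degeneration lies a surface $X$ with the same $F$ and one sphere
less. A real class $D$ on $X'$ is real on $X$ and satisfies $DS=0$. By (W2) and induction on the number of spheres,
$$W(X',D,F)\ge W(X,D,F)+W(X,D+S,F)\ge0.$$
This proves (i) and (iii). It also proves (ii), provided we check that $W(X,D+S)>0$ when $\R X$ is a Klein bottle and $D$ is as in (\ref{exc}).

If $D=E-cK$, then $E''=E+S-K$ is a real $(-1)$-class and $D+S=E''-(c-1)K$. This class has a diagram, since $c-1$ is even. Let $D=E+E'-K$.
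The sphere $S$ has no real points in $X$, so $SE=-SE'$ is even. Also $|S(E-E')|\le2$, because $K^\perp$ is negative semidefinite. Hence
$SE=SE'=0$. Then $D+S$ is the class of a real pencil of conics on the surface of degree $2$ obtained by contracting $E$ and $E'$, and
$W(X,D+S)=1$. Theorem \ref{main} is proved. \proofend

\subsection{Proof of Proposition \ref{neg}}

Let $\Sigma$ be a del Pezzo surface of degree $2$ with $\R\Sigma=S^2$. Let $X$ be its blow-up at a conjugate pair, with exceptional curves
$E,\overline E$. The class $D=-2K_\Sigma-E-\overline E=-K_\Sigma-K_X$ is nef, and $D^2=6$. The blow-up $\widetilde\Sigma$ of $\Sigma$ at a real
point has degree $1$ and real part $\R P^2$. It is known that $W(\Sigma,-2K_\Sigma)=8$ \cite[Section 2.3]{IKS3} and
$W(\widetilde\Sigma,-2K_{\widetilde\Sigma})=6$ \cite{B1,FK}. By (W1) and (W3),
$$W(X,D)=8-2\cdot6=-4.$$
The blow-up of $X$ at a real point is $\PP^2_{0,5}$. Pulling $D$ back to this surface and to its further blow-ups completes the proof. \proofend

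\end{document}
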